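\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \E{\mathbb{E}}
\def \P{\mathbb{P}}
\def \eps{\epsilon}

\begin{document}

\centerline{\large \bf UNIVERSALITY AND GROWTH OF THE ``EDGE''}
\centerline{\large \bf IN HADRON-HADRON SCATTERING}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{center}
ABSTRACT
\end{center}
\begin{quote}
The edge of the black disk in proton-proton scattering has been attributed to
QCD strings of limited length, and predicted on that basis to be constant in
energy and common to all hadrons. We examine both predictions in a class of
frame-independent string cascades. Universality is proved: the ratio of the
edge thicknesses in any two reactions tends to one. Constancy fails: the
thickness lies between $(\ln s)^{1/6-\eps}$ and $(\ln s)^{1/3+\eps}$ at high
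energy, which also excludes diffusive growth as $(\ln s)^{1/2}$. These results
hold for any isotropic distribution of bounded string shapes.
\end{quote}
\smallskip

\leftline{PACS codes: 11.80.Fv, 13.85.Lg, 13.85.Dz, 02.50.Ey}
\bigskip

Hadronic cross sections which rise at the greatest permitted rate, $\ln^2 s$
\cite{FM}, are usually pictured as the shadow of an expanding black disk. In
2014 Block {\it et al.}\ found that the proton-proton disk has an edge about
1.1 fm thick, changing little with energy \cite{Block,Stod}. Rosner
\cite{Rosner} identified it with the distance over which a color-triplet string
can stretch before breaking, and predicted the same edge for other hadrons. His
calculation assumed both the growth of the disk and the profile of its rim.

Dynamical treatments have reached differing conclusions. An eikonal fit gives
a nearly constant edge \cite{BDHH}. A radially symmetric approximation to
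Reggeon field theory gives a front which forgets its initial condition and is
broadened by noise \cite{Pesch}. Kancheli \cite{Kan} has argued that the border
of a parton cascade has a width proportional to $(\ln s)^{1/2}$, and has
stressed how hard it is to make the transparency there independent of the
Lorentz frame. Universality of the leading $\ln^2 s$ term has also been argued
\cite{FSZ}, but the edge does not contribute to that term.

In this note we let strings of limited length generate the disk as well as its
edge, in a frame-independent way, and treat the fluctuations without
approximation. We first describe the model and state the results. We then
prove universality and a lower bound on the thickness, obtain an upper bound,
and discuss tests.

Let $Y=\ln(s/s_0)$, and let $\eta(b,Y)$ be the transparency at impact parameter
$b$. As in Ref.\ \cite{Rosner} the amplitude is taken to be imaginary, so that
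$\sigma_{\rm tot}=2\int d^2b\,(1-\eta)$ and
$\sigma_{\rm el}=\int d^2b\,(1-\eta)^2$. The radius and the edge thickness are
\cite{Block}
\beq \label{eq:t}
R=\sqrt{\frac{\sigma_{\rm tot}}{2\pi}}~,\qquad
t=\frac{\sigma_{\rm tot}-2\sigma_{\rm el}}{\pi R}
 =\frac{4}{R}\int_0^\infty \eta(1-\eta)\,b\,db~.
\eeq
Lattice QCD places the string-breaking distance $\ell$ near 1.2 fm \cite{Lat}.
A common value of $\ell$ does not by itself give a common $t$. Consider two
large black disks whose radii vary independently over a range $\ell$. Equation
(\ref{eq:t}) gives $t\simeq14\ell/15$ if the radii are uniformly distributed,
but $t\simeq3\ell/2$ if each takes its two extreme values with equal
probability. Universality requires a mechanism which erases such differences.

We represent a hadron at rest by a random nonempty compact set in the
transverse plane, with an isotropic distribution, lying within some fixed
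distance $a$ of its center. When its rapidity $y$ is increased, this ``cloud''
evolves by two rules.
\begin{itemize}
\item[(i)] It stretches: in an interval $dy$ it gains all points within a
distance $c\,dy$.
\item[(ii)] It acquires new pieces of string. A piece is a set $S=x+D$, where
the shape $D$ is compact, contains the origin, and has diameter in $(0,\ell]$.
Pieces touching the cloud are joined to it at a rate $\lambda\,d^2x\,\nu(dD)$
per unit rapidity.
\end{itemize}
Here $c$ and $\lambda$ are any positive numbers and $\nu$ is any isotropic
probability distribution of shapes, all three being the same for every hadron.
Covering a point twice has no further effect; this expresses saturation.
Hadrons $A$ and $B$, evolved independently to rapidities $y$ and $Y-y$, absorb
one another when their clouds overlap, and $\eta_{AB}$ is the probability that
they do not. The linear profile of Ref.\ \cite{Rosner} is the case $Y=0$, with
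$A$ a disk of uniformly distributed radius and $B$ a point.

We shall prove that there is a constant $v>0$, independent of the hadrons, such
that for all $A$, $B$, every $\eps>0$, and all sufficiently large $Y$,
\begin{gather}
R_{AB}=vY+O(Y^{1/3+\eps})~, \label{eq:R}\\
t_{AB}/t_{pp}=1+O(Y^{-1/6+\eps})~, \label{eq:univ}\\
Y^{1/6-\eps}\le t_{AB}/\ell\le Y^{1/3+\eps}~. \label{eq:bounds}
\end{gather}
Moreover, the growth exponent obeys
\beq \label{eq:chi}
\frac15\le\chi\le\frac13~,\qquad
\chi\equiv\limsup_{Y\to\infty}\frac{\ln (t_{AB}/\ell)}{\ln Y}~.
\eeq

The proof maps the cascade onto a shortest-path problem, or first-passage
percolation, as is familiar for Richardson's growth model \cite{Rich}. Rule
(ii) alone defines a process studied in population genetics \cite{LV}. Our
lower bound adapts ideas of Newman and Piza \cite{NP} and of Chatterjee
\cite{Chat}. For isotropic random metrics, Refs.\ \cite{BSS,AB} obtain a
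fluctuation exponent below $1/2$ by comparing length scales, and we use a
simple form of that method. Two unrefereed drafts reported in Ref.\
\cite{Spece} announce the value $1/3$ for smooth planar metrics. We know them
only through that report, but the title of one suggested our comparison of two
paths with a common end, and we claim no priority for that exponent in
percolation theory. Those works treat metrics given by a positive local
density, which ours is not, and none of their results is assumed here.

Choose units with $\ell=c=1$, and take $a\ge1$. Lay down in advance a Poisson
process of strings $S$ with waits $w>0$, of intensity
$\lambda\,d^2x\,\nu(dD)\,dw$. Let each string join the cloud a rapidity $w$
after the cloud first touches it. Given the history up to $y$, all that is known
of a string which has not joined is that its wait has not expired. Since the
intensity is uniform in $w$, the remaining waits again form the original Poisson
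process. This construction therefore realizes rules (i) and (ii).

A {\it chain} from $A$ to $B$ is a sequence of distinct strings
$S_1,\dots,S_k$, with $k\ge0$. Its cost is $G+W$, where
\beq
G={\rm dist}(A,S_1)+{\rm dist}(S_1,S_2)+\dots+{\rm dist}(S_k,B)~,\qquad
W=\sum_i w_i~.
\eeq
Let $d(A,B)$ be the least cost, and call a chain attaining it a {\it geodesic}.
The cloud at rapidity $y$ is $\{x:d(A,x)\le y\}$. By the Markov property just
noted, $\P[d(A,B+{\bf b})>Y]$ is the probability that the cost from this cloud
to $B+{\bf b}$, in an independent set of strings, exceeds $Y-y$. Since $d$ is
symmetric, that is the probability that the two clouds miss each other. Hence
\beq \label{eq:eta}
\eta_{AB}(b,Y)=\P[\,d(A,B+{\bf b})>Y\,]
\eeq
for every $y$. The transparency is exactly independent of the frame.

Between points, $d$ obeys the triangle inequality and $d(x,x')\le|x-x'|$.
Deleting a string from a chain raises $G$ by at most 1, so strings with
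$w\ge1$ can be discarded. We draw a geodesic as the broken line through the
ends of its gaps. If it is cut at $j$ points, the values of $d$ for the pieces
add up to at most its cost plus $j$.

We need some control over long chains. For a fixed string or point $S'$,
$\int d^2x\,e^{-{\rm dist}(S',x+D)}\le\int d^2x\,e^{-\max(|x|-2,0)}=10\pi$.
Summing over all sequences of strings starting from the origin, with $G'$
denoting $G$ without its last gap, we find
\beq \label{eq:sum}
\E\sum e^{\gamma k-G'-QW}\le\sum_{k\ge0}
\left(\frac{10\pi\lambda e^\gamma}{Q}\right)^k\le2~,\qquad
Q=Q_\gamma\equiv2+20\pi\lambda e^\gamma~.
\eeq
Only finitely many such chains have cost below a given value, so geodesics
exist. Taking $\gamma=1$, the probability that some chain of cost at most $y$
has $k$ or more strings is at most $2e^{Q_1y-k}$. Consequently
\beq \label{eq:tail}
\P[\,d(0,x)\le y\mbox{ for some }|x|\ge b\,]\le2e^{(Q_1+1)y-b}~.
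\eeq

Write $T(r)=d(0,(r,0))$. Its mean is subadditive, so $\E T(r)/r$ tends to its
infimum $\mu$, and $h(r)\equiv\E T(r)-\mu r\ge0$. Equation (\ref{eq:tail})
gives $\mu>0$. Also $\mu\le\E T(1)<1$, since a suitably placed string with small
$w$ is a shortcut. A chain which covers a distance $r$ at cost at most
$(1+\mu)r/2$ must have $k\ge(1-\mu)r/2$. Use Eq.\ (\ref{eq:sum}) with
$\gamma=6/(1-\mu)$: except with probability $2e^{-r}$, every such chain from the
origin has
\beq \label{eq:W}
W\ge r/Q_\gamma~.
\eeq

In what follows $C$ denotes constants, and a quantity is {\it negligible} if it
falls faster than every power of the large scale $n$ under discussion ($r$ or
$Y$). We write $X\prec Z$, or $X=O_\prec(Z)$, if $\P(|X|>n^\eps Z)$ is
negligible for every $\eps>0$. Polynomially many uniform estimates of this kind
can be imposed at once.

A first estimate of the fluctuations follows from Talagrand's inequality for
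independent variables \cite{Tal}, in this form: if each configuration in an
event ${\cal E}$ has a set of at most $k$ coordinates on which it differs in at
least $j$ places from every configuration in ${\cal E}'$, then
$\P({\cal E})\P({\cal E}')\le e^{-j^2/4k}$. Take as coordinates the collections
of strings with $x$ in each unit square. Apart from a negligible probability, a
geodesic for $T(r)$ uses at most $Cr$ squares, and any one of them can be
bypassed at a cost below 4. Thus
$\P(T\le y)\,\P(T\ge y+u)\le e^{-u^2/64Cr}$ up to a negligible term, and
$T(r)-\E T(r)\prec r^{1/2}$.

To bound $h$ we follow Ref.\ \cite{HN}. Cut a geodesic for $T(2r)$ at a point a
distance $r$ from its start, and then at one a distance $r$ from its end.
Applying the last estimate to points of unit spacing on these two circles gives
$h(r)\le h(2r)/2+r^{1/2+\eps}$. Iteration yields $h(r)\prec r^{1/2}$.

Now let $\alpha$ be the smallest nonnegative number for which
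$T(r)-\mu r\prec r^\alpha$. We have shown that $\alpha\le1/2$. Rounding points
to a unit grid, and using $d(x,x')\le|x-x'|$ for separations below $n^\eps$, we
have
\beq \label{eq:unif}
d(x,x')-\mu|x-x'|\prec1+|x-x'|^\alpha
\eeq
simultaneously for all $x,x'$ within $n^2$ of the origin. It follows that,
apart from a negligible probability, a geodesic between points a distance $r$
apart lies with all its strings in the {\it tube} of points within
\beq \label{eq:tube}
r^{\xi+\eps}~,\qquad \xi\equiv(1+\alpha)/2~,
\eeq
of the straight segment. Indeed, a detour through a point at half this distance
adds at least $r^{\alpha+2\eps}/C$ to the Euclidean length, and cutting the
geodesic there would contradict Eq.\ (\ref{eq:unif}).

Why should the edge forget which hadrons collided? Let
$F(y)=\P[T(b)\le y]$, so that $\eta_0=1-F(Y)$ is the transparency for two
pointlike hadrons. Since $|d(A,B+{\bf b})-d(0,{\bf b})|\le2a$,
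\beq \label{eq:sand}
F(Y-2a)\le1-\eta_{AB}(b,Y)\le F(Y+2a)~.
\eeq
Changing the hadrons thus does no more than a bounded shift of rapidity. We
show that such a shift can be imitated by a change of $\lambda$ too small to be
noticed in the tube.

Let $Y/2\le\mu b\le2Y$, and divide every wait by $1+\tau$, with $\tau=C/Y$.
By Eq.\ (\ref{eq:W}), for $C$ large enough this lowers the cost of the geodesic
by at least $4a$, apart from a negligible probability. It also replaces
$\lambda$ by $(1+\tau)\lambda$. The number $N$ of strings with $x$ in the tube
and $w<1$ is Poisson, with mean $\bar N\le CY^{1+\xi+\eps}$, and the
distribution of these strings is multiplied by
\beq
Z=(1+\tau)^Ne^{-\tau\bar N}~,\qquad
\E Z=1~,\qquad \E Z^2=e^{\tau^2\bar N}\le C~.
\eeq
Since $N-\bar N\prec\bar N^{1/2}$, we have $Z-1\prec Y^{-\kappa+\eps}$, where
\beq
\kappa\equiv(1-\xi)/2=(1-\alpha)/4\ge1/8~.
\eeq
Let $\Theta$ be 1 if these strings supply a chain of cost at most $y$, and 0
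otherwise. Up to negligible terms $\E\Theta=F(y)$ and
$\E(Z\Theta)\ge F(y+4a)$. As $\E|\Theta-\E\Theta|=2\,\E\Theta\,(1-\E\Theta)$,
to the same accuracy
\beq \label{eq:key}
F(y+4a)-F(y)\le\E[(Z-1)(\Theta-\E\Theta)]
\le Y^{-\kappa+\eps}F(y)[1-F(y)]~.
\eeq
Here and below we rename multiples of the arbitrary number $\eps$.

Put $y=Y-2a$. Equation (\ref{eq:key}) shows that $F(1-F)$ changes only by a
small fraction of itself across the interval in Eq.\ (\ref{eq:sand}). Therefore
\beq \label{eq:profile}
|\eta_{AB}-\eta_0|\le Y^{-\kappa+\eps}\,\eta_0(1-\eta_0)+\mbox{negligible}~.
\eeq
By Eqs.\ (\ref{eq:tail}) and (\ref{eq:unif}), both transparencies differ
negligibly from a step at $b=Y/\mu$, even after integration over $d^2b$, outside
the band $|b-Y/\mu|\le Y^{\alpha+\eps}$. Hence
$R_{AB}=Y/\mu+O(Y^{\alpha+\eps})$, and within the band
$b/R_{AB}=1+O(Y^{\alpha-1+\eps})$. Inserting Eq.\ (\ref{eq:profile}) in
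Eq.\ (\ref{eq:t}), we obtain
\beq \label{eq:tI}
t_{AB}=4I(Y)\,[1+O(Y^{-\kappa+\eps})]~,\qquad
I(Y)\equiv\int_0^\infty\eta_0(1-\eta_0)\,db~,
\eeq
plus a negligible term which the lower bound in Eq.\ (\ref{eq:I}) allows us to
drop. The function $I$ makes no reference to $A$ or $B$.

The same inequality forces the edge to grow. Since $|T(b+1)-T(b)|\le1$,
Eqs.\ (\ref{eq:sand}) and (\ref{eq:profile}) hold with $\eta_0(b+1,Y)$ in place
of $\eta_{AB}(b,Y)$. The integral of $\eta_0(b+1,Y)-\eta_0(b,Y)$ over $b>0$ is
1. Together with the width of the band, this gives
\beq \label{eq:I}
Y^{\kappa-\eps}\le I(Y)\le Y^{\alpha+\eps}~.
\eeq
In particular $(1-\alpha)/4\le\alpha$, or $\alpha\ge1/5$.

How fast can the edge grow? Let $x_\theta=r(\cos\theta,\sin\theta)$ with
$r\ge1$, and $T_\theta=d(0,x_\theta)$. We claim that
\beq \label{eq:two}
V(\theta)\equiv\E(T_\theta-T_0)^2\le Cr|\theta|~.
\eeq
It suffices to prove this, with a uniform constant, when only the finitely many
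strings with $w<1$ and $x$ in a large disk about the origin are kept. Describe
each string by its azimuth $\phi$ and its remaining coordinates $\zeta$, so that
changing $\phi$ rotates it rigidly about the origin. The intensity has the form
$d\phi\,\rho(d\zeta)$. The cost $T_\theta$ is a Lipschitz function of the
differences $\phi_j-\theta$, so it is differentiable with probability one, and
$dT_\theta/d\theta=-\sum_j\partial_jT_\theta$, where
$\partial_j=\partial/\partial\phi_j$. Since $\E T_\theta^2$ is independent of
$\theta$, we have $V'=2\,\E\sum_jT_0\,\partial_jT_\theta$.

Mecke's formula \cite{LP} states that the mean of a sum over the points of a
Poisson process equals the integral, against the intensity, of the mean summand
with one point added. Let $p$ and $q$ be the amounts by which an added string
lowers $T_0$ and $T_\theta$; both lie in $[0,1]$. Then
\beq \label{eq:circ}
V'=-2\,\E\!\int\!\rho(d\zeta)\oint(T_0-p)\,dq
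  =2\,\E\!\int\!\rho(d\zeta)\oint\min(p,q)\,d(q-p)~,
\eeq
where the loop is a full turn in $\phi$. In the second step we used
$\oint T_0\,dq=0$, and the fact that $p\,dq-\min(p,q)\,d(q-p)$ is the
differential of $p\min(p,q)-\frac12\min(p,q)^2$. Applying Mecke's formula in
reverse,
\beq \label{eq:common}
|V'|\le2\,\E\sum_{S_j\in{\cal S}}|\partial_j(T_0-T_\theta)|~,
\eeq
where ${\cal S}$ is the set of strings whose removal raises both $T_0$ and
$T_\theta$.

At most one term of this sum is nonzero. Every $S_j\in{\cal S}$ lies on all
geodesics to both points, so $T_i=d(0,S_j)+w_j+d(S_j,x_i)$ for $i=0,\theta$.
Let $S_*$ be the last member of ${\cal S}$ along a geodesic to $x_0$. Then
\beq \label{eq:last}
T_0-T_\theta=d(S_*,x_0)-d(S_*,x_\theta)~.
\eeq
Any other $S_j\in{\cal S}$ has $d(0,S_j)<d(0,S_*)$. A chain from $S_*$ to $x_i$
by way of $S_j$ therefore costs at least
\[
w_j+d(S_j,x_i)=T_i-d(0,S_j)>T_i-d(0,S_*)\ge d(S_*,x_i)~.
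\]
By continuity, a small rotation of $S_j$ leaves $S_*$ in ${\cal S}$ and does not
change the right side of Eq.\ (\ref{eq:last}). Only the term belonging to $S_*$
survives. It is at most $4\max_{z\in S_*}|z|$, because a string borders two
gaps in each chain. Finally, $d(0,z)\le T_0\le r$ for $z\in S_*$, so this
maximum has mean at most $Cr$ by Eq.\ (\ref{eq:tail}). Thus $|V'|\le Cr$, which
proves Eq.\ (\ref{eq:two}).

Now rotate the segment from $0$ to $x_0$ through $\theta$ about the origin, and
then through $-\theta$ about its new endpoint $x_\theta$. The result is a
parallel segment, displaced sideways by $r\sin\theta$. For
$r\theta=3r^{\xi+\eps}$ the first and last tubes are disjoint, so the
corresponding costs agree, apart from a negligible probability, with independent
variables. Their mean square difference is at most $4V(\theta)$. Hence
\beq \label{eq:var}
{\rm Var}\,T(r)\le Cr^{(1+\alpha)/2+\eps}~.
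\eeq

It remains to connect typical fluctuations with $\alpha$, which also controls
rare ones. We show that for $\beta\ge0$,
\beq \label{eq:amp}
\E|T(r)-\E T(r)|\le r^\beta\mbox{ for all large }r
\quad\Longrightarrow\quad\alpha\le\beta~.
\eeq
Suppose instead that $\alpha>\beta$. Set
\[
\delta=(\alpha-\beta)/12\le1/24~,\quad u=r^{\alpha-\delta}~,\quad
L=r^{1-5\delta}~,\quad m=r-2L~,
\]
and let $J\le r^\delta$ be a positive integer. Call a segment of length $r$
{\it exceptional} if the cost between its ends differs from $\mu r+h(r)$ by more
than $u$. By Markov's inequality this has probability at most $r^{-11\delta}$.

Consider $J$ fixed groups, each of at most $Cr^{8\delta}$ such segments, with
the tubes of nonconsecutive groups disjoint. Treating even and odd groups
separately, the probability that $2k$ groups contain an exceptional segment is
at most $2(Cr^{-2\delta})^k$ plus a negligible term. As $k$ is arbitrary, the
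number of such groups is $\prec1$. Even an exceptional segment deviates by only
$O_\prec(r^\alpha)$, and $Ju\le r^\alpha$. So, however one segment is chosen
from each group, their costs add up to
\beq \label{eq:groups}
J[\mu r+h(r)]+O_\prec(r^\alpha)~.
\eeq
Taking $J$ segments laid end to end gives at once
\beq \label{eq:up}
T(Jr)\le\mu Jr+Jh(r)+O_\prec(r^\alpha)~.
\eeq

For a bound in the other direction, let $z_j$ be the first point of a geodesic
for $T(Jm)$ on the vertical line with abscissa $jm$, taking $z_0$ and $z_J$ to
be its ends. By Eq.\ (\ref{eq:tube}) we may assume that each $z_j$ is within
$r^{\xi+\delta}$ of the axis. Round $z_j$ to a point $g_j$ of a grid of spacing
$r^{\xi-3\delta}$ on its line. The segment $g_{j-1}g_j$ has slope
$O(r^{\xi+\delta-1})$, and its length exceeds $m$ by $O(r^{\alpha+2\delta})\ll L$.
Extend it equally at both ends to length $r$, and call the new ends $e_j^-$ and
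$e_j^+$. For each $j$ there are at most $Cr^{8\delta}$ possible extended
segments, and since $L\ll m$ they form groups of the kind just considered.

Each extension has length between $L/2$ and $L$. Replacing its grid point by
the corresponding $z$ changes that length by
\[
O\big(r^{\xi-3\delta}\,r^{\xi+\delta-1}+r^{2\xi-6\delta}/L\big)=O(u)~.
\]
Also $L^\alpha\le u$, because $\alpha\ge1/5$. The triangle inequality and
Eq.\ (\ref{eq:unif}) then give
\[
d(z_{j-1},z_j)\ge d(e_j^-,e_j^+)-2\mu L-O_\prec(u)~.
\]
Sum over $j$, use Eq.\ (\ref{eq:groups}), and recall that the cuts cost at most
$J\le r^\alpha$:
\beq \label{eq:down}
T(Jm)\ge\mu Jm+Jh(r)-O_\prec(r^\alpha)~.
\eeq

First take $J=\lfloor r^\delta\rfloor$. Since $T(Jm)-\mu Jm\prec(Jr)^\alpha$,
Eq.\ (\ref{eq:down}) gives
$0\le h(r)\prec r^\alpha J^{\alpha-1}\prec r^{\alpha-\delta/2}$. Next, for any
large $n$, take $J=\lfloor n^{\delta/3}\rfloor$. Choose $r$ so that $Jr=n$ in
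Eq.\ (\ref{eq:up}), and so that $Jm=n$ in Eq.\ (\ref{eq:down}). In both cases
$r\sim n^{1-\delta/3}$ and $J\le r^{\delta/2}$, so that $Jh(r)\prec r^\alpha$.
We obtain $T(n)-\mu n\prec n^{\alpha(1-\delta/3)}$. This contradicts the
definition of $\alpha$ and proves Eq.\ (\ref{eq:amp}).

Equations (\ref{eq:var}) and (\ref{eq:amp}) give $\alpha\le(1+\alpha)/4$, that
is,
\beq
\alpha\le1/3~,\qquad\kappa\ge1/6~.
\eeq
With $v=1/\mu$ and Eqs.\ (\ref{eq:tI}) and (\ref{eq:I}), this establishes
Eqs.\ (\ref{eq:R})--(\ref{eq:bounds}).

For Eq.\ (\ref{eq:chi}) we show that $\chi=\alpha$; Eq.\ (\ref{eq:I}) already
gives $0<\chi\le\alpha$. Let $M$ be a median of $T(r)$, and $0<u\le\mu r/2$. For
$Y=M+u/2$ and $|b-r|<u/2$ we have $1-\eta_0\ge1/2$ and
$\eta_0\ge\P[T(r)>M+u]$. The lower tail is treated in the same way at
$Y=M-u/2$. Thus
\beq
\P[\,|T(r)-M|>u\,]\le\frac2u\,[\,I(M+u/2)+I(M-u/2)\,]
\le\frac{r^{\chi+\eps}}{u}~.
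\eeq
Larger deviations have negligible probability. Integration over $u$ gives
$\E|T(r)-\E T(r)|\le r^{\chi+2\eps}$, and Eq.\ (\ref{eq:amp}) gives
$\alpha\le\chi$. This completes the proof.

The string-breaking distance thus limits each step of the cascade, while the
edge records fluctuations accumulated over many steps. These eventually
outweigh any difference between the initial hadrons. We expect the
Kardar--Parisi--Zhang value $\chi=1/3$ \cite{KPZ}, but have proved it only as an
upper bound. Rules (i) and (ii), total absorption on overlap, and the neglect of
the real part are assumptions of the model; we have not derived them from QCD.

Is a growing edge at odds with the measurements? The central values of the
$pp$ cross sections, inserted in Eq.\ (\ref{eq:t}), give
\begin{center}
\begin{tabular}{lcccc} \hline
 & $\sigma_{\rm tot}$ (mb) & $\sigma_{\rm el}$ (mb) & $R$ (fm) & $t$ (fm) \\
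\hline
ISR, 53 GeV \cite{ISR}     & 42.7  & 7.5  & 0.82 & 1.07 \\
TOTEM, 13 TeV \cite{TOTEM} & 110.6 & 31.0 & 1.33 & 1.17 \\
ATLAS, 13 TeV \cite{ATLAS} & 104.7 & 27.3 & 1.29 & 1.24 \\ \hline
\end{tabular}
\end{center}
The radius rises by about 60\% and the thickness by 9--15\%, while $R^{1/6}$ and
$R^{1/3}$ rise by about 8\% and 17\%. Since $R$ is still comparable to $\ell$,
this is not a test of an asymptotic law. It does show that growth this slow
would look like a nearly constant edge over the measured range.

Several further tests are possible. Equation (\ref{eq:univ}) applies to the
pion-proton measurement proposed in Ref.\ \cite{Rosner}, and equally to kaons
and vector mesons. It calls for a comparison at more than one energy, since the
edges may differ at first and approach each other only in ratio. Nuclei are
covered as well, although their larger $a$ should delay the onset.

Diffraction dissociation offers another test. The cloud configurations are
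eigenstates of absorption with eigenvalues 0 and 1, so the Good--Walker cross
section \cite{GW} is $\sigma_{\rm diff}=\int d^2b\,\eta(1-\eta)=\pi Rt/2$. It
too becomes independent of the colliding hadrons, and it grows at a rate between
$(\ln s)^{7/6-\eps}$ and $(\ln s)^{4/3+\eps}$. A constant edge would give
$\ln s$, and a diffusive one $(\ln s)^{3/2}$.

\end{document}
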